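# No-gap second-order conditions for Fokker–Planck control: rough data, zero control cost, and a boundary Legendre condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronna and Tröltzsch proved a second-order sufficient condition for the bilinear control of the Fokker–Planck equation. It requires extra regularity, control fields tangent to the boundary, and a positive control cost. We remove the regularity and tangency assumptions and strengthen the conclusion. We then treat zero control cost. For control fields transversal to the boundary, a boundary layer makes the $H^{1/4}$ norm of the primitive of the control variation the exact norm of quadratic growth. For commuting fields this gives a new Legendre condition, expressed by boundary integrals, and no-gap conditions for strong local optimality of bang–singular controls.

## 1. The problem and known results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $n$. Put $Q=\Omega\times(0,T)$, $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=L^2(0,T;V)\cap H^1(0,T;V^*)$. Unmarked products and norms are those of $H$. The subscripts $Q$ and $\Gamma$ refer to $L^2(Q)$ and $L^2(\Gamma)$, and $\|\cdot\|_r$ is the norm of $L^r(0,T)$. Complex products are linear in the first argument.

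Let $c,b_1,\dots,b_m\in L^\infty(\Omega)^d$, $\nu>0$ and $b_u=\sum_iu_ib_i$. The state $\rho_u\in W$ is the weak solution of
$$\rho_t-\nu\Delta\rho-\operatorname{div}\big(\rho(c+b_{u(t)})\big)=0,\qquad \big(\nu\nabla\rho+\rho(c+b_u)\big)\cdot n=0,\qquad\rho(0)=\rho_0 .$$
We minimize
$$F(u)=\frac\alpha2\|\rho_u-\rho_Q\|_Q^2+\frac{\alpha_T}2\|\rho_u(T)-\rho_T\|^2+\sum_i\int_0^T\Big(\frac{\gamma_i}2u_i^2+\beta_iu_i\Big)dt$$
over $U=\{u:u^-\le u\le u^+\}$. The **standing assumptions** are those above, together with $u^\pm\in L^\infty(0,T)^m$, $\rho_0,\rho_T\in H$, $\rho_Q\in L^2(Q)$ and $\alpha,\alpha_T,\gamma_i\ge0$. The problem of [1] is the case where $m=d$ and each $b_i$ is parallel to the $i$-th axis.

Fix $\bar u\in U$. Put $\bar\rho=\rho_{\bar u}$, $B=c+b_{\bar u}$ and $P=-\partial_t-\nu\Delta+B\cdot\nabla$. The adjoint state solves
$$Pp=\alpha(\bar\rho-\rho_Q),\qquad\partial_np=0,\qquad p(T)=\alpha_T(\bar\rho(T)-\rho_T).$$
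Set
$$g_i=b_i\cdot\nabla p,\qquad g_v=\sum_iv_ig_i,\qquad\Phi_i=\gamma_i\bar u_i+\beta_i-(\bar\rho,g_i).$$
Then $F'(\bar u)v=\int\Phi\cdot v$. We call $\bar u$ *stationary* if $\Phi_i(u_i-\bar u_i)\ge0$ a.e. for all $i$ and all $u\in U$. The critical cone $C(\bar u)$ consists of the $v\in L^2(0,T)^m$ with $\Phi_iv_i=0$, with $v_i\ge0$ where $\bar u_i=u_i^-$, and with $v_i\le0$ where $\bar u_i=u_i^+$.

The main theorem of Aronna and Tröltzsch [1] says that, for stationary $\bar u$, positivity of $F''(\bar u)$ on $C(\bar u)\setminus\{0\}$ implies quadratic growth in an $L^2$ neighbourhood. It assumes in addition that:

1. the $b_i$ are Lipschitz and $b_i\cdot n=0$;
2. $c$ is Lipschitz, and is either a gradient or tangent to $\Gamma$;
3. $\rho_0,\rho_T\in V$;
4. all $\gamma_i>0$.

Assumption 1 excludes the basic drift $c(x)+u(t)$.

The other closest results are as follows.

- Körner and Borzì [2] give a second-order analysis of a different Fokker–Planck problem, with space–time controls and ensemble costs.
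- El Mezegueldy and Dardour [3] treat abstract bilinear systems with a bounded control operator and positive control cost.
- For zero control cost, Aronna, Bonnans and Kröner [4] obtain no-gap conditions through Goh's transformation [5]. Their control operator is also bounded on the state space, which excludes drift control.
- Casas, Wachsmuth and Wachsmuth [6] prove $L^1$ growth for bang-bang controls under a structural assumption on $\Phi$ and an $L^r$ bound on $F''$ with $r<3/2$. Like Casas and Mateos [7], they use an enlarged critical cone.

I know of no second-order sufficient condition for the present problem with $\gamma=0$.

## 2. Results

Throughout, $v=u-\bar u$ with $u\in U$ unless stated otherwise. Put
$$\mathcal M(v)=F'(\bar u)v+\tfrac12F''(\bar u)v^2,\qquad R(v)=F(u)-F(\bar u)-\mathcal M(v).$$

### 2.1 Rough data

The first theorem removes assumptions 1–3. It also replaces closeness of the controls by closeness of the states.

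**Theorem 1.** *Under the standing assumptions, let all $\gamma_i>0$ and let $\bar u$ be stationary. The following are equivalent.*

*(a) $F''(\bar u)v^2>0$ for all $v\in C(\bar u)\setminus\{0\}$.*

*(b) For some $\kappa,\varepsilon>0$, $F(u)\ge F(\bar u)+\kappa\|v\|_2^2$ whenever $\|\rho_u-\bar\rho\|_Q\le\varepsilon$.*

*(c) For some $\kappa,\varepsilon>0$, the same inequality holds whenever $\|v\|_\infty\le\varepsilon$.*

The second theorem uses none of assumptions 1–4. Fix $T_0\in(0,T)$ and put $N(v)=\|v\|_1+\alpha_T\|v\|_{L^2(T_0,T)}$.

**Theorem 2.** *Under the standing assumptions, $R(v)=o(N(v)^2)$ as $\|v\|_1\to0$. Hence $F(u)-F(\bar u)$ dominates a positive multiple of $N(v)^2+\sum_i\gamma_i\|v_i\|_2^2$ in some $L^1$ neighbourhood of $\bar u$ in $U$ if and only if $\mathcal M(v)$ does.*

### 2.2 Zero control cost and singular arcs

When $\gamma=0$, growth in $L^1$ is possible only at bang-bang controls [6, Section 2.1]. To cover singular arcs we assume the following.

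**(H)** $\gamma=0$, $\alpha_T=0$, $\alpha>0$, and the bounds $u_i^-<u_i^+$ are constant. The boundary is smooth, and $c,b_i\in C^\infty(\overline\Omega)^d$. Moreover $\rho_0\in H^{3/2}(\Omega)$, $\operatorname{ess\,inf}\rho_0>0$ and $\rho_Q\in C([0,T];H^{3/2}(\Omega))$. Finally, *the functions $b_1\cdot n,\dots,b_m\cdot n$ are linearly independent on $\Gamma$.*

For the drift $c(x)+u(t)$, the last condition holds on every smooth bounded domain. No regularity of $\bar u$ and no compatibility conditions are assumed.

Put $y(t)=\int_0^tv$ and $Y=H^{1/4}(0,T;\mathbb R^m)$. We say that $\bar u$ has **strong quadratic growth** if, for some $\kappa,\varepsilon>0$,
$$F(u)\ge F(\bar u)+\kappa\|\rho_u-\bar\rho\|_Q^2\quad\text{for all }u\in U\text{ with }\|\rho_u-\bar\rho\|_Q\le\varepsilon.\tag{G}$$

**Theorem 3.** *Assume (H). Then $\|\rho_u-\bar\rho\|_Q\simeq\|y\|_Y$ uniformly in $u\in U$, and $R(v)=o(\|y\|_Y^2)$ as $\|y\|_Y\to0$. Hence (G) holds if and only if, for some $\kappa>0$, $\mathcal M(v)\ge\kappa\|y\|_Y^2$ for all $u\in U$ with $\|y\|_Y$ small.*

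The main result makes this criterion explicit. On $\Gamma$ put
$$\sigma_i(t)=\bar\rho(t)\,b_i\cdot n,\qquad\eta_i(t)=\partial_ng_i(t).$$
For $\xi\in\mathbb C^m$ write $\sigma\cdot\xi=\sum_i\sigma_i\xi_i$. Define the **boundary Legendre form**
$$L(t,\xi)=\alpha\|\sigma(t)\cdot\xi\|_\Gamma^2+\ell(t,\xi),\qquad \ell(t,\xi)=2\nu\operatorname{Re}\big[(1-\mathrm i)\,(\eta(t)\cdot\xi,\sigma(t)\cdot\xi)_\Gamma\big].$$
For a single control field $b$,
$$L(t,1)=\int_\Gamma\Big(\alpha\bar\rho^2(b\cdot n)^2+2\nu\bar\rho\,(b\cdot n)\,\partial_n(b\cdot\nabla p)\Big).$$

Suppose that the operators $b_i\cdot\nabla$ commute. This holds if $m=1$ or if the $b_i$ are constant. Lemma 9 below shows that then $\Phi\in C^1$, and that $F''(\bar u)v^2=\mathcal Q(y)$ for a bounded quadratic form $\mathcal Q$ on $Y$. Define:

- $S_i=\{t\in[0,T]:\Phi_i(t)=\Phi_i'(t)=0\}$;
- $\Sigma_i$, the set of simple zeros of $\Phi_i$ in $(0,T)$;
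- $K$, the space of $y\in Y$ such that each $y_i$ is constant on every component of $\{\Phi_i\ne0\}$ and vanishes on the component containing $0$, if there is one.

For $y\in K$, with $[y_i]_\tau$ denoting the jump at $\tau$, put
$$J(y)=\sum_i\sum_{\tau\in\Sigma_i}\frac{|\Phi_i'(\tau)|}{u_i^+-u_i^-}\,[y_i]_\tau^2\in[0,\infty].$$
The two second-order conditions are:

**(L)** $L(t,\xi)>0$ for all $t\in[0,T]$ and all $\xi\ne0$ supported in $\{i:t\in S_i\}$.

**(P)** $\mathcal Q(y)+J(y)>0$ for all $y\in K\setminus\{0\}$.

Only the converse implication uses the following structure hypothesis.

**(S)** Each $\Phi_i$ has finitely many simple zeros, none at $0$. Each $S_i$ is a finite union of intervals, on which $u_i^-<\bar u_i<u_i^+$ a.e. No intersection of one or more of the $S_i$ has an isolated point.

**Theorem 4.** *Assume (H), let the fields commute, and let $\bar u$ be stationary.*

*(a) If $\bar u$ is an $L^\infty$-local minimizer, then for a.e. $t$ we have $L(t,\xi)\ge0$ for all $\xi$ supported in $\{i:u_i^-<\bar u_i(t)<u_i^+\}$.*

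*(b) (L) and (P) imply (G), whatever the arc structure of $\bar u$.*

*(c) Under (S), (G) holds if and only if (L) and (P) hold.*

*(d) Suppose $u_i^-<\bar u_i<u_i^+$ on a set of positive measure for some $i$. Then quadratic growth in $\|y\|_{H^s}$ fails for every $s\in(1/4,1]$, even in $L^\infty$ neighbourhoods.*

Theorems 3 and 4 do not cover terminal costs or tangential fields. For those cases with $\gamma=0$, we prove only Theorem 2.

**Sources of ideas.** The passage from $v$ to $y$ is Goh's [5], and the exact expansion (3) below follows [4]. The normalization arguments follow the pattern of [8]. Switching terms such as $J$ are known from bang-bang theory [9, 10], and the $L^1$ estimate in Section 6.2 is of the type used in [6]. Coercivity in negative fractional norms has appeared in controllability theory [11].

## 3. Proofs of Theorems 1 and 2

We use the continuous embedding $W\subset C([0,T];H)$ and the compact embedding $W\subset L^2(Q)$.

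For $G\in L^2(Q)^d$, let $\mathcal S_uG=w\in W$ solve
$$\langle w_t,\psi\rangle+\big(\nu\nabla w+w(c+b_u),\nabla\psi\big)=-(G,\nabla\psi)\quad(\psi\in V),\qquad w(0)=0.$$
The operators $\mathcal S_u$ are bounded uniformly in $u\in U$. Write $\mathcal S=\mathcal S_{\bar u}$. The linearized state $z$, the increment $\delta=\rho_u-\bar\rho$, and $r=\delta-z$ satisfy
$$z=\mathcal S(\bar\rho b_v),\qquad\delta=\mathcal S(\rho_ub_v)=\mathcal S_u(\bar\rho b_v),\qquad r=\mathcal S(\delta b_v)=\mathcal S_u(zb_v).\tag1$$
If $\varphi\in W$ solves $P\varphi=f\in L^2(Q)$ with $\partial_n\varphi=0$, integration by parts gives
$$(\mathcal SG,f)_Q+\big((\mathcal SG)(T),\varphi(T)\big)=-(G,\nabla\varphi)_Q.\tag2$$
Expanding the squares in $F$ and using (2) with $\varphi=p$, we obtain
$$F(u)-F(\bar u)=\int\Phi\cdot v+\tfrac12q(v,\delta),\tag3$$
where
$$q(v,w)=\sum_i\gamma_i\|v_i\|_2^2+\alpha\|w\|_Q^2+\alpha_T\|w(T)\|^2-2(w,g_v)_Q .$$
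By (1), $\|r\|_W\lesssim\|v\|_2^2$. Hence $F''(\bar u)v^2=q(v,z)$, and
$$R(v)=\alpha(z+\tfrac r2,r)_Q+\alpha_T\big(z(T)+\tfrac12r(T),r(T)\big)-(r,g_v)_Q.\tag4$$

### Proof of Theorem 1

For $g\in L^2(Q)$, the map $w\mapsto(w(\cdot),g(\cdot))$ from $W$ to $L^2(0,T)$ has norm at most $C\|g\|_Q$. It is compact if $g\in L^\infty(0,T;H)$. By density, it is compact for every $g\in L^2(Q)$. Thus $(w,g_v)_Q$ is sequentially weakly continuous in $(v,w)\in L^2\times W$, and $q$ is sequentially weakly lower semicontinuous.

*(a)⇒(b).* Suppose (b) fails. Then there are $u_j\in U$ with $\delta_j\to0$ in $L^2(Q)$, $s_j=\|v_j\|_2>0$ and $F(u_j)-F(\bar u)\le s_j^2/j$. By (1), along a subsequence,
$$(\tilde v_j,w_j):=(v_j,\delta_j)/s_j\rightharpoonup(v,w)\quad\text{in }L^2\times W,$$
and $s_j$ converges. By (3) and stationarity,
$$\limsup q(\tilde v_j,w_j)\le0,\qquad0\le\int\Phi\cdot\tilde v_j\le Cs_j.\tag5$$

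We claim that $w=0$. This is clear if $\lim s_j>0$, so let $s_j\to0$. The sign conditions pass to the weak limit, so (5) gives $v\in C(\bar u)$. The sequence $(\rho_{u_j}-\bar\rho)b_{\tilde v_j}$ is bounded in $L^2(Q)^d$ and tends to zero in $L^1(0,T;H^d)$. Hence $w=\mathcal S(\bar\rho b_v)$ by (1). Lower semicontinuity gives $F''(\bar u)v^2\le0$, so $v=0$ and $w=0$.

Since $w=0$, we have $\liminf q(\tilde v_j,w_j)\ge\min_i\gamma_i>0$. This contradicts (5).

*(b)⇒(c)* follows from (1).

*(c)⇒(a).* Let $v\in C(\bar u)$. Define $v^j$ by setting $v_i$ to zero wherever $|v_i|>j$, or wherever the distance from $\bar u_i$ to one of the bounds lies in $(0,1/j)$. Then $\Phi\cdot v^j=0$, and $\bar u+sv^j\in U$ for small $s>0$. Hence $F''(\bar u)(v^j)^2\ge2\kappa\|v^j\|_2^2$. Since $v^j\to v$ in $L^2$, (a) follows. ∎

### Proof of Theorem 2

Let $\varphi$ be as in (2). If $\varphi(T)=0$, move the drift to the right-hand side. The $H^1$ energy estimate for the Neumann heat equation, valid on Lipschitz domains [1, Appendix], then gives
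$$\|\varphi\|_{C([0,T];V)}\lesssim\|f\|_Q.\tag6$$
For general $\varphi(T)$, a cutoff in time gives $\|\varphi\|_{C([0,T_0];V)}\lesssim\|f\|_Q+\|\varphi(T)\|$. By linearity,
$$\int_0^T|v|\,\|\nabla\varphi\|\,dt\lesssim\|v\|_1\|f\|_Q+\big(\|v\|_1+\|v\|_{L^2(T_0,T)}\big)\|\varphi(T)\|.$$
Apply this to $p$, and also in (2) with $G=\bar\rho b_v$. We get
$$\|g_v\|_{L^1(0,T;H)}+\|z\|_Q+\alpha_T\|z(T)\|\lesssim N(v).$$
By (4), it remains to show that $\|r\|_W=o(\varepsilon)$, where $\varepsilon=\|v\|_1$. Note that $\|v\|_2\lesssim\varepsilon^{1/2}$.

Given $\theta>0$, approximate $\bar\rho b_i$ within $\theta$ in $C([0,T];H^d)$ by $G_i\in C([0,T];H_0^1(\Omega)^d)$. The equation for $\mathcal S_u(\sum_iv_iG_i)$ has source $\sum_iv_i\operatorname{div}G_i$, whose $L^1(0,T;H)$ norm is at most $C_\theta\varepsilon$. By (1) and the energy estimate,
$$\|\delta\|_{C([0,T];H)}\le C_\theta\varepsilon+C\theta\varepsilon^{1/2}.$$
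Since $\theta$ is arbitrary, this norm is $o(\varepsilon^{1/2})$. Therefore $\|r\|_W\lesssim\|\delta\|_{C([0,T];H)}\|v\|_2=o(\varepsilon)$. ∎

## 4. The boundary layer

From now on assume (H). Let $A=1-\nu\Delta$ with Neumann conditions.

### 4.1 Regularity

**Lemma 5.** *We have*
$$\bar\rho\in C([0,T];V),\quad\bar\rho_t\in L^\infty(0,T;V^*),\quad p\in C([0,T];H^3(\Omega)),\quad p_t\in L^\infty(0,T;V).$$
*Moreover $\sigma_i,\eta_i\in C^{1/3}([0,T];L^2(\Gamma))$, $\eta(T)=0$, and $\|\sigma(t)\cdot\xi\|_\Gamma\gtrsim|\xi|$ uniformly in $t$.*

*Proof.* Let $H_s=\operatorname{dom}A^{s/2}$ for $s\ge0$, and $H_{-s}=H_s^*$. We use two standard facts. First, $H_s\subset H^s(\Omega)$ for $s\ge0$, with equality for $s<3/2$ [12]. Second, suppose $w_t+Aw\in L^\infty(0,T;H_{s-2})$ and $w(0)\in H_s$. Then Duhamel's formula and the analytic semigroup estimates give
$$w\in C^\theta([0,T];H_{s'})\quad\text{whenever }0\le\theta<1,\ s'+2\theta<s.\tag7$$

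For smooth $b$, the map $\rho\mapsto(\rho b,\nabla\,\cdot)$ is bounded from $H_0$ to $H_{-1}$. By Green's formula it is also bounded from $H_1$ to $H_{-1/2-\varepsilon}$ for every $\varepsilon>0$. The first bound and (7) give $\bar\rho\in C([0,T];H_s)$ for all $s<1$. Interpolating the two bounds gives $\bar\rho_t+A\bar\rho\in L^\infty(0,T;H_{-1/2-\varepsilon})$ for every $\varepsilon>0$. Hence $\bar\rho\in C^\theta([0,T];H^s)$ whenever $s+2\theta<3/2$.

By (6), $p\in C([0,T];V)$. If $p\in L^\infty(0,T;H^{1+s})$ with $0\le s<3/2$, then
$$-p_t+Ap=p-B\cdot\nabla p+\alpha(\bar\rho-\rho_Q)\in L^\infty(0,T;H_s).$$
Iterating (7) backward from $p(T)=0$ gives $p\in C^\theta([0,T];H^s)$ whenever $\theta<1$ and $s+2\theta<7/2$.

The bounds on the time derivatives follow from the equations. For the traces, take $\theta=1/3$, with $s=2/3$ for $\bar\rho$ and $s=8/3$ for $p$.

Finally, choose a smooth $\psi$ with $\partial_n\psi=1$, and put $w=\varepsilon e^{-C_2t-C_1\psi}$. For $C_1$ large, $(\nu\nabla w+wB)\cdot n\le0$. For $C_2$ large, $w_t-\operatorname{div}(\nu\nabla w+wB)\le0$. For $\varepsilon$ small, $w(0)\le\rho_0$. Testing with $(w-\bar\rho)^+$ and using Gronwall's lemma gives $\bar\rho\ge w$. The last claim now follows from the independence of the $b_i\cdot n$. ∎

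### 4.2 Fourier analysis in time

Extend $\sigma$ and $\eta$ constantly outside $[0,T]$. Since $1/4<1/2$, extension by zero is bounded from $Y$ to $H^{1/4}(\mathbb R)^m$, and $C_c^\infty(0,T)^m$ is dense in $Y$. We always extend $y$ by zero. The embeddings $BV(0,T)^m\subset Y\subset L^2$ are compact.

We use the unitary Fourier transform in $t$, under which $\partial_t$ becomes $\mathrm i\omega$. Let $D$ be the multiplier $\max(\omega,0)^{1/4}$. Since elements of $Y$ are real, we may take $\|y\|_Y^2=\|y\|_2^2+\|Dy\|_{L^2(\mathbb R)}^2$.

If $a$ is bounded and $1/3$-Hölder on $\mathbb R$, with values in a Hilbert space, then
$$\|D(af)-aDf\|_{L^2(\mathbb R)}\le C_a\|f\|_{L^2(\mathbb R)}.\tag8$$
Indeed, the symbol of $D$ is a linear combination of the two symbols
$$(\pm\mathrm i\omega)^{1/4}=\text{const}\int_0^\infty(1-e^{\mp\mathrm i\omega s})s^{-5/4}ds.$$
So $Df(t)=\int(f(t)-f(t-s))\varkappa(s)\,ds$ with $|\varkappa(s)|\lesssim|s|^{-5/4}$. The commutator kernel is therefore bounded by a multiple of the integrable function $\min(1,|s|^{1/3})|s|^{-5/4}$, which proves (8).

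For $k\in L^2(\Gamma)$, let $w=E_\omega k$ solve $(\mathrm i\omega+1-\nu\Delta)w=0$ with $\nu\partial_nw=k$. Write $\langle\omega\rangle=1+|\omega|$.

**Lemma 6.** *We have $\|E_\omega k\|\lesssim\langle\omega\rangle^{-3/4}\|k\|_\Gamma$ and $\|E_\omega k\|_\Gamma\lesssim\langle\omega\rangle^{-1/2}\|k\|_\Gamma$. For $h,k\in L^2(\Gamma)$, as $\omega\to+\infty$,*
$$\begin{aligned}\omega^{3/2}(E_\omega h,E_\omega k)&\to(2\nu)^{-1/2}(h,k)_\Gamma,\\ \omega^{3/2}(E_\omega h,E_{-\omega}k)&\to\tfrac12\nu^{-1/2}e^{-3\pi\mathrm i/4}(h,k)_\Gamma,\\ \omega^{1/2}(E_{-\omega}h,k)_\Gamma&\to\nu^{-1/2}e^{\pi\mathrm i/4}(h,k)_\Gamma.\end{aligned}$$

*Proof.* The bounds follow from the energy estimate $\langle\omega\rangle\|w\|^2+\|\nabla w\|^2\lesssim\|k\|_\Gamma\|w\|_\Gamma$ and the trace inequality $\|w\|_\Gamma^2\lesssim\|w\|\|w\|_V$. By density, it suffices to prove the limits for smooth $h,k$.

Let $\tilde k$ be a smooth extension of $k$, supported in a collar of $\Gamma$, with $\partial_n\tilde k=0$. Let $\mu^2=\mathrm i\omega/\nu$ with $\operatorname{Re}\mu>0$, and put
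$$w_0=(\nu\mu)^{-1}\tilde k\,e^{-\mu\operatorname{dist}(x,\Gamma)}.$$
Then $\nu\partial_nw_0=k$. The residual $(\mathrm i\omega+1-\nu\Delta)w_0$ is $O(e^{-\operatorname{Re}\mu\operatorname{dist}(x,\Gamma)})$, so its norm is $O(|\omega|^{-1/4})$. The energy and trace inequalities give
$$\|E_\omega k-w_0\|=O(|\omega|^{-5/4}),\qquad\|E_\omega k-w_0\|_\Gamma=O(|\omega|^{-1}).$$
We may therefore compute with $w_0$. In normal coordinates, the three products are, to leading order, $(h,k)_\Gamma$ times
$$(2\nu^2|\mu|^2\operatorname{Re}\mu)^{-1},\qquad(2\nu^2\mu^3)^{-1},\qquad(\nu\bar\mu)^{-1}.$$
These are the stated limits. ∎

**Lemma 7.** *Let $\mathfrak b_\omega(h,k)$ be one of the three scaled forms in Lemma 6, with limit $\lambda(h,k)_\Gamma$. Let $a,\tilde a\in C^{1/3}(\mathbb R;L^2(\Gamma)^m)$ be constant on each side of $[0,T]$. If $y_j\rightharpoonup0$ in $Y$, then*
$$\int_0^\infty\omega^{1/2}\,\mathfrak b_\omega\big(\widehat{a\cdot y_j},\widehat{\tilde a\cdot y_j}\big)d\omega=\lambda\int_{\mathbb R}(a\cdot Dy_j,\tilde a\cdot Dy_j)_\Gamma\,dt+o(1).$$

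*Proof.* We have $y_j\to0$ in $L^2$. So bounded frequency ranges contribute $o(1)$, and by (8), $D(a\cdot y_j)-a\cdot Dy_j\to0$ in $L^2$. The same holds for $\tilde a$.

The ranges of $a$ and $\tilde a$ are compact. Up to an arbitrarily small error, uniform in $j$, we may thus project $a\cdot Dy_j$ and $\tilde a\cdot Dy_j$ onto a fixed finite-dimensional subspace of $L^2(\Gamma)$. The forms $\mathfrak b_\omega$ are uniformly bounded, and they converge in norm on that subspace. Plancherel's theorem finishes the proof. ∎

### 4.3 Decomposition of the linearized state and adjoint

For $y\in Y$, put $k=\sigma\cdot y$ and $h=\eta\cdot y$. By (8), both lie in $H^{1/4}(\mathbb R;L^2(\Gamma))$. Define real functions $\zeta_y,\zeta_y^*,\varphi_y^0$ by
$$\widehat{\zeta_y}=-\mathrm i\omega E_\omega\hat k,\qquad\widehat{\zeta_y^*}=-\mathrm i\omega E_{-\omega}\hat k,\qquad\widehat{\varphi_y^0}=\nu E_{-\omega}\hat h.$$
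By Lemma 6, these functions and $\partial_t\varphi_y^0$ have $L^2(\mathbb R;H)$ norm at most $C\|y\|_Y$. The multipliers $E_\omega$ and $E_{-\omega}$ represent forward and backward convolution of a boundary source with $e^{-tA}$. Hence $\zeta_y=0$ for $t<0$, while $\zeta_y^*=\varphi_y^0=0$ for $t>T$.

Let
$$Z=\{\varphi\in L^2(0,T;H^2(\Omega))\cap H^1(0,T;H):\varphi(T)=0\},\qquad Z_N=\{\varphi\in Z:\partial_n\varphi=0\}.$$
The embedding $Z\subset L^2(0,T;V)$ is compact, and $P:Z_N\to L^2(Q)$ is an isomorphism. By Lemma 5, $\|h\|_{L^2(0,T;H^{1/2}(\Gamma))}\lesssim\|y\|_2$. Elliptic regularity therefore gives $\|\varphi_y^0\|_Z\lesssim\|y\|_Y$.

Let $Y_0=\{y\in H^1(0,T)^m:y(0)=0\}$, a dense subspace of $Y$. For $y\in Y_0$ and $v=y'$, put
$$z_y=\mathcal S(\bar\rho b_v),\qquad\Lambda(y,\varphi)=-(\bar\rho b_v,\nabla\varphi)_Q.$$
For $\varphi\in Z$ smooth in time, integration by parts in $t$ and $x$ gives $\Lambda=\Lambda_0+\Lambda_1$, where
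$$\Lambda_0(y,\varphi)=\int_0^T(\varphi_t,k)_\Gamma\,dt,\qquad\Lambda_1(y,\varphi)=\sum_i\int_0^Ty_i\big[\langle\bar\rho_t,b_i\cdot\nabla\varphi\rangle-(\operatorname{div}(\bar\rho b_i),\varphi_t)\big]dt.$$
By Lemma 5,
$$|\Lambda_1(y,\varphi)|\lesssim\|y\|_2\|\varphi\|_Z.\tag9$$

To bound $\Lambda_0$, extend $\varphi$ by zero for $t>T$ and evenly across $t=0$. The trace inequality
$$\langle\omega\rangle^{3/2}\|\psi\|_\Gamma^2\lesssim\langle\omega\rangle^2\|\psi\|^2+\|\psi\|_{H^2}^2$$
shows that $\Lambda_0$ extends boundedly to $Y\times Z$, with
$$\Lambda_0(y,\varphi)=\int_{\mathbb R}(\mathrm i\omega\hat\varphi,\hat k)_\Gamma\,d\omega.\tag{10}$$
Any other extension of $\varphi$ in $L^2(\mathbb R;H^2)\cap H^1(\mathbb R;H)$ gives the same value, because $k$ is an $H^{1/4}$ limit of functions compactly supported in $(0,T)$.

**Lemma 8.** *(a) The map $y\mapsto z_y$ extends to a bounded map $Y\to L^2(Q)$, and $y\mapsto z_y-\zeta_y$ is compact.*

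*(b) There is a bounded linear map $y\mapsto\varphi_y$ from $Y$ to $Z$ such that $y\mapsto\varphi_y-\varphi_y^0$ is compact and $P^{-1}g_v=\varphi_y-g_y$ for $y\in Y_0$. Here $g_y=\sum_iy_ig_i$.*

*Proof.* (a) Let $f\in L^2(Q)$ and $\varphi=P^{-1}f$. By (2), $(z_y,f)_Q=\Lambda(y,\varphi)$, which gives the extension. By (10) and the definition of $\zeta_y$, we have $\Lambda_0(y,\varphi)=(\zeta_y,-\varphi_t+A\varphi)_Q$. Thus
$$(z_y-\zeta_y,f)_Q=\Lambda_1(y,\varphi)+(\zeta_y,\varphi-B\cdot\nabla\varphi)_Q.$$
The first term defines a compact operator by (9). So does the second, because $f\mapsto\varphi-B\cdot\nabla\varphi$ is compact on $L^2(Q)$.

(b) By Lemma 5, $Pg_i\in L^\infty(0,T;H)$. Put
$$\varphi_y=\varphi_y^0+P^{-1}\Big(\sum_iy_iPg_i+\varphi_y^0-B\cdot\nabla\varphi_y^0\Big).$$
The bracket is a compact map from $Y$ to $L^2(Q)$. We have $P\varphi_y=\sum_iy_iPg_i$ and $\partial_n\varphi_y=h=\partial_ng_y$. For $y\in Y_0$ it follows that $\varphi_y-g_y\in Z_N$ and $P(\varphi_y-g_y)=g_v$. ∎

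## 5. Proof of Theorem 3

**High frequencies.** Let $y_j\rightharpoonup0$ in $Y$. The supports of $\zeta_y$ and $\zeta_y^*$ overlap only in $[0,T]$. Since both functions are real, Lemma 7 gives
$$(\zeta_{y_j},\zeta_{y_j}^*)_Q=2\operatorname{Re}\int_0^\infty\omega^2(E_\omega\hat k_j,E_{-\omega}\hat k_j)\,d\omega=-(2\nu)^{-1/2}\int_{\mathbb R}\|\sigma\cdot Dy_j\|_\Gamma^2\,dt+o(1).$$
The left side is at most $C\|\zeta_{y_j}\|_Q\|y_j\|_Y$ in modulus. By Lemmas 5 and 8(a), there is $c_*>0$, independent of the sequence, with
$$\|z_{y_j}\|_Q^2\ge c_*\|y_j\|_Y^2-o(1).\tag{11}$$

**Low frequencies.** For each $t$, the $m$ functionals $\psi\mapsto(\bar\rho(t)b_i,\nabla\psi)$ on $\operatorname{dom}A$ are linearly independent. Indeed, if the combination with coefficients $\xi$ vanishes, then it vanishes on $V$. This forces $\operatorname{div}(\bar\rho b_\xi)=0$ and then $\sigma\cdot\xi=0$, so $\xi=0$.

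By compactness of $[0,T]$, there is a finite-dimensional $X\subset\operatorname{dom}A$ on which these functionals define a surjection $\mathsf T(t):X\to\mathbb R^m$ for every $t$. By Lemma 5, $\mathsf T$ is Lipschitz. For $y\in Y_0$, put
$$\varphi(t)=-\mathsf T^*(\mathsf T\mathsf T^*)^{-1}\int_t^Ty.$$
Then $\varphi\in Z_N$, $\|\varphi\|_Z\lesssim\|y\|_2$, and $(z_y,P\varphi)_Q=\Lambda(y,\varphi)=\|y\|_2^2$. Hence $\|y\|_2\lesssim\|z_y\|_Q$, and this extends to $Y$ by density.

If $\|y_j\|_Y=1$ and $z_{y_j}\to0$, this estimate gives $y_j\rightharpoonup0$, contradicting (11). Therefore
$$\|z_y\|_Q\simeq\|y\|_Y\quad\text{on }Y.\tag{12}$$
For $u\in U$, the two formulas for $r$ in (1) give $\|r\|_W\lesssim\min(\|z\|_Q,\|\delta\|_Q)$. Thus $\|\delta\|_Q\simeq\|z\|_Q\simeq\|y\|_Y$.

**The remainder.** Let $u_j\in U$ with $0<s_j=\|y_j\|_Y\to0$. The $v_j$ are bounded in $L^\infty$ and their primitives tend to zero. Hence $v_j\rightharpoonup0$ weakly-$*$ in $L^\infty$.

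Let $\psi$ be an eigenfunction, $A\psi=\lambda\psi$. Since $(E_\omega k,\psi)=(k,\psi)_\Gamma/(\mathrm i\omega+\lambda)$, we have $\|(\zeta_y,\psi)\|_2\le C_\psi\|y\|_2$. Write
$$\delta_j=\zeta_{y_j}+(z_{y_j}-\zeta_{y_j})+r_j.$$
After division by $s_j$, the last two terms are precompact in $L^2(Q)$. So $(\delta_j,\psi)/s_j$ is precompact in $L^2(0,T)$. It follows that
$$\int_0^Ta(t)\,v_{j,i}(t)\,(\delta_j(t),\psi)\,dt=o(s_j)\quad\text{for all }a\in L^2(0,T).$$
The products $a\psi$ span a dense subspace of $L^2(Q)$. Hence
$$\delta_jb_{v_j}/s_j\rightharpoonup0\quad\text{in }L^2(Q)^d.\tag{13}$$

By (1) and (13), $r_j/s_j\rightharpoonup0$ in $W$, so $\|r_j\|_Q=o(s_j)$. By (2) and Lemma 8(b),
$$(r_j,g_{v_j})_Q=-\big(\delta_jb_{v_j},\nabla(\varphi_{y_j}-g_{y_j})\big)_Q.$$
The map $y\mapsto\nabla(\varphi_y-g_y)$ is compact from $Y$ to $L^2(Q)^d$. By (13), this product is $o(s_j^2)$. Now (4) gives $R(v_j)=o(s_j^2)$. ∎

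## 6. Proof of Theorem 4

### 6.1 The second variation

Put $c_0=(2/\nu)^{1/2}$. A *terminal cutoff* is a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,T-\varepsilon]$ for some $\varepsilon\in(0,T)$ and vanishes on $[T,\infty)$.

**Lemma 9.** *Let the fields commute. Then $\Phi\in C^1$, and $F''(\bar u)v^2=\mathcal Q(y)$ with $\mathcal Q$ bounded on $Y$. If $y_j\rightharpoonup0$ in $Y$ and $\chi$ is a terminal cutoff, then*
$$\mathcal Q(y_j)=\alpha\|z_{y_j}\|_Q^2+c_0\int_{\mathbb R}\ell(t,Dy_j)\,dt+o(1),\tag{14}$$
$$\|\chi z_{y_j}\|_Q^2=c_0\int_{\mathbb R}\chi^2\|\sigma\cdot Dy_j\|_\Gamma^2\,dt+o(1).\tag{15}$$
*If in addition the $y_j$ vanish on a fixed neighbourhood of $T$, then*
$$\mathcal Q(y_j)=c_0\int_{\mathbb R}L(t,Dy_j)\,dt+o(1).\tag{16}$$

*Proof.* Testing the state equation with $g_i$ gives $\Phi_i'=(\bar\rho,Pg_i)+\nu(\bar\rho,\eta_i)_\Gamma$. Because the fields commute, $\bar u$ drops out of
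$$Pg_i=\alpha\,b_i\cdot\nabla(\bar\rho-\rho_Q)+[-\nu\Delta+c\cdot\nabla,\ b_i\cdot\nabla]\,p.$$
This function is continuous with values in $H$, so $\Phi\in C^1$.

The matrix $M_{il}(t)=(\bar\rho,b_i\cdot\nabla g_l)$ is symmetric by commutation, and $M(T)=0$. We show that it is Lipschitz. For $\psi\in H^3(\Omega)$, the form $\mathfrak m(\rho,\psi)=(\rho,b_i\cdot\nabla(b_l\cdot\nabla\psi))$ is bounded by $C\|\rho\|_{V^*}\|\psi\|_{H^3}$. If $\partial_n\psi=0$, then also
$$\mathfrak m(\rho,\psi)=-(\operatorname{div}(\rho b_i),b_l\cdot\nabla\psi)+\int_\Gamma\rho\,(b_i\cdot n)\,b_l\cdot\nabla_\Gamma\psi.$$
The tangential gradient maps $H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$, so this is bounded by $C\|\rho\|_V\|\psi\|_V$. Use the first bound for increments of $\bar\rho$ and the second for increments of $p$. Lemma 5 then shows that $M$ is Lipschitz.

By (2) and Lemma 8(b), for $y\in Y_0$,
$$(z_y,g_v)_Q=\Lambda(y,\varphi_y-g_y)=\Lambda(y,\varphi_y)+\int_0^Ty'\cdot My\,dt.$$
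Integrating the last term by parts gives
$$\mathcal Q(y)=\alpha\|z_y\|_Q^2-2\Lambda(y,\varphi_y)+\int_0^Ty\cdot M'y\,dt.\tag{17}$$
This form is bounded on $Y$.

*Proof of (14).* By (9), (10) and Lemma 8(b),
$$\mathcal Q(y_j)-\alpha\|z_{y_j}\|_Q^2=-2\Lambda_0(y_j,\varphi_{y_j}^0)+o(1)=-4\nu\operatorname{Re}\int_0^\infty\mathrm i\omega\,(E_{-\omega}\hat h_j,\hat k_j)_\Gamma\,d\omega+o(1).$$
Apply Lemma 7 and note that $-4\nu^{1/2}\,\mathrm i\,e^{\pi\mathrm i/4}=2\nu c_0(1-\mathrm i)$.

*Proof of (15).* Put $w_j=\zeta_{\chi y_j}-\chi\zeta_{y_j}$, and view $k_j$ as a $V^*$-valued function through the trace. Then $w_j=0$ for $t<0$, and
$$(\partial_t+A)w_j=-\chi'\,(k_j+\zeta_{y_j}).$$
The right side is supported in $[0,T]$ and tends weakly to zero in $L^2(0,T;V^*)$. So $w_j\rightharpoonup0$ in $W$, and $w_j\to0$ in $L^2(Q)$. Also, since $A^{-1/2}$ is compact,
$$\int_T^\infty\|w_j\|^2dt=\tfrac12\|A^{-1/2}w_j(T)\|^2\to0.$$
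Thus $w_j\to0$ in $L^2(\mathbb R;H)$. Lemma 7 with $a=\tilde a=\chi\sigma$ gives
$$\|\zeta_{\chi y_j}\|_{L^2(\mathbb R;H)}^2=c_0\int_{\mathbb R}\chi^2\|\sigma\cdot Dy_j\|_\Gamma^2\,dt+o(1).$$
Together with Lemma 8(a), this proves (15).

*Proof of (16).* Choose $\chi$ with $\chi y_j=y_j$. Then $(1-\chi)\zeta_{y_j}=w_j\to0$, and $(1-\chi)Dy_j\to0$ by (8). So $\chi$ may be deleted on both sides of (15). Combine this with (14). ∎

### 6.2 Sufficiency: part (b)

Suppose (G) fails. By Theorem 3, there are $u_j\in U$ with $0<s_j=\|y_j\|_Y\to0$ such that $\tilde y_j=y_j/s_j\rightharpoonup y$ in $Y$ and
$$\frac2{s_j^2}\sum_i\int|\Phi_i||v_{j,i}|+\mathcal Q(\tilde y_j)\le o(1).\tag{18}$$
In particular, $\int|\Phi_i||v_{j,i}|\lesssim s_j^2$. Put $e_j=\tilde y_j-y$.

**Step 1: the limit lies in $K$.** On compact subsets of $\{\Phi_i\ne0\}$ we have $\int|\tilde y_{j,i}'|=O(s_j)$. Since also $\tilde y_j(0)=0$, it follows that $y\in K$. Moreover $\tilde y_{j,i}\to y_i$ locally uniformly on $\{\Phi_i\ne0\}$.

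**Step 2: the switching term.** Let $\tau\in\Sigma_i$, and let $\theta>0$ be small. Choose a small interval $I$ centred at $\tau$ on which $|\Phi_i(t)|\ge(|\Phi_i'(\tau)|-\theta)|t-\tau|$. By Step 1, $s_j^{-1}\int_Iv_{j,i}\to[y_i]_\tau$.

By stationarity, $v_{j,i}$ is nonnegative on one side of $\tau$ and nonpositive on the other. On one of the two sides, the integral of $|v_{j,i}|$ is therefore at least $|\int_Iv_{j,i}|$. Since $|v_{j,i}|\le u_i^+-u_i^-$, the weighted integral is smallest when this mass is packed next to $\tau$. Hence
$$\int_I|\Phi_i||v_{j,i}|\ge\frac{|\Phi_i'(\tau)|-\theta}{2(u_i^+-u_i^-)}\Big(\int_Iv_{j,i}\Big)^2.$$
Sum over any finite set of pairs $(i,\tau)$, and let $j\to\infty$ and then $\theta\to0$. This gives
$$\liminf\frac2{s_j^2}\sum_i\int|\Phi_i||v_{j,i}|\ge J(y).\tag{19}$$

**Step 3: compactness away from $S_i$.** On a compact set $E\subset[0,T]\setminus S_i$, the function $\Phi_i$ has finitely many zeros, all simple. So $|E\cap\{|\Phi_i|\le s\}|\lesssim s$. Splitting $E$ at the level $|\Phi_i|=s_j$ gives
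$$\int_E|v_{j,i}|\lesssim s_j+s_j^{-1}\int|\Phi_i||v_{j,i}|\lesssim s_j.$$
If $\psi$ is Lipschitz and vanishes near $S_i$, then $\psi\tilde y_{j,i}$ is thus bounded in $BV$. Hence $\psi e_{j,i}\to0$ in $H^{1/4}$. Extending $\psi$ constantly outside $[0,T]$ and using (8), we get
$$\psi\,De_{j,i}\to0\quad\text{in }L^2(\mathbb R).\tag{20}$$

**Step 4: coercivity along $e_j$.** There are $\theta\in(0,1)$, $C_1>0$ and Lipschitz functions $\psi_i$ vanishing near $S_i$ such that
$$L_\theta(t,\xi):=L(t,\xi)-\theta\alpha\|\sigma(t)\cdot\xi\|_\Gamma^2\ge-C_1\sum_i\psi_i(t)^2|\xi_i|^2\tag{21}$$
for all $t\in[0,T]$ and all $\xi$. To see this, try $\theta=1/l$, $C_1=l$ and $\psi_i=(\operatorname{dist}(\cdot,S_i)-1/l)^+$, with $\psi_i=1$ if $S_i$ is empty. If (21) failed for every $l\ge2$ at some $(t_l,\xi_l)$ with $|\xi_l|=1$, a limit point would violate (L). By constant extension, (21) holds for all $t\in\mathbb R$.

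Let $\chi$ be a terminal cutoff. Using $\|z\|_Q^2\ge\theta\|z\|_Q^2+(1-\theta)\|\chi z\|_Q^2$ in (14), and then (15), we obtain
$$\mathcal Q(e_j)\ge\theta\alpha\|z_{e_j}\|_Q^2+c_0\int_{\mathbb R}\big[\chi^2L_\theta(t,De_j)+(1-\chi^2)\,\ell(t,De_j)\big]dt-o(1).$$
By (11), (20) and (21), the right side is at least
$$\Big(\theta\alpha c_*-C\sup_{t\ge T-\varepsilon}\|\eta(t)\|_\Gamma\Big)\|e_j\|_Y^2-o(1).$$
Since $\eta(T)=0$, a small $\varepsilon$ gives $\mathcal Q(e_j)\ge c_1\|e_j\|_Y^2-o(1)$ with $c_1>0$.

**Step 5: conclusion.** We have $\mathcal Q(\tilde y_j)=\mathcal Q(y)+\mathcal Q(e_j)+o(1)$. So (18), (19) and Step 4 give
$$J(y)+\mathcal Q(y)+c_1\limsup\|e_j\|_Y^2\le0.$$
By (P), $y=0$. But then $\|e_j\|_Y=1$, a contradiction. ∎

### 6.3 Necessity: parts (a), (d) and (c)

**The Legendre condition.** Fix a nonempty index set $I$ and $\theta>0$. Let $E$ be the set of times at which every $\bar u_i$ with $i\in I$ is at distance at least $\theta$ from both bounds. Let $v$ be bounded, $\mathbb R^I$-valued and zero outside $E$. Then $F'(\bar u)v=0$, and $\bar u\pm sv\in U$ for small $s$. Hence
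$$\mathcal Q(y)\ge\kappa\|y\|_Y^2.\tag{22}$$
Here $\kappa=0$ at an $L^\infty$-local minimizer. Under (G), Theorem 3 allows some $\kappa>0$ independent of $I$ and $\theta$.

Let $t_0\in(0,T)$ be a density point of $E$, and let $\Psi\in C_c^\infty((-1,1);\mathbb R^I)$. Put $E^\varepsilon=(-1,1)\cap(E-t_0)/\varepsilon$ and
$$\Psi_\varepsilon(s)=\int_{-\infty}^s\mathbf 1_{E^\varepsilon}\Big(\Psi'-\frac1{|E^\varepsilon|}\int_{E^\varepsilon}\Psi'\Big),\qquad y_\varepsilon(t)=\varepsilon^{-1/4}\,\Psi_\varepsilon\Big(\frac{t-t_0}\varepsilon\Big).$$
The functions $\Psi_\varepsilon$ are supported in $[-1,1]$ and converge to $\Psi$ in $H^1$. Also $y_\varepsilon'$ is bounded and vanishes outside $E$. By scaling, $\|Dy_\varepsilon\|_{L^2}=\|D\Psi_\varepsilon\|_{L^2}$ and $\|y_\varepsilon\|_2\to0$, so $y_\varepsilon\rightharpoonup0$ in $Y$.

Apply (22) and (16) to $y_\varepsilon$, change variables, and let $\varepsilon\to0$:
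$$c_0\int_{\mathbb R}L(t_0,D\Psi(s))\,ds\ge\kappa\|D\Psi\|_{L^2}^2.$$
Take $\Psi(s)=2\vartheta(s)\operatorname{Re}(\xi e^{\mathrm i\lambda s})$, with $\xi\in\mathbb C^I$ and a real nonzero $\vartheta\in C_c^\infty(-1,1)$. As $\lambda\to\infty$, $\lambda^{-1/4}D\Psi-\xi\vartheta e^{\mathrm i\lambda s}\to0$ in $L^2$. Therefore
$$c_0L(t_0,\xi)\ge\kappa|\xi|^2.\tag{23}$$
Taking all $I$ and all rational $\theta$ proves (a).

Under the hypothesis of (d), some such set $E$ has positive measure. For $\Psi\ne0$, the values $\mathcal Q(y_\varepsilon)$ stay bounded, while $\|y_\varepsilon\|_{H^s}\to\infty$ for $s>1/4$. Growth in $H^s$ would give (22) in that norm with $\kappa>0$, which is impossible. This proves (d).

Now assume (G) and (S). Fix $t$ with $I=\{i:t\in S_i\}$ nonempty. Then $t$ lies in a nondegenerate interval contained in $\bigcap_{i\in I}S_i$. Inequality (23) holds a.e. on this interval for $\xi\in\mathbb C^I$, with $\kappa>0$. By continuity it holds at $t$. This proves (L).

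**Condition (P).** Call $y\in K$ *regular* if
$$y_i(t)=\int_0^tv_i^\circ+\sum_{\tau\in\Sigma_i}[y_i]_\tau\mathbf 1_{\{t>\tau\}},$$
where $v_i^\circ$ is bounded and vanishes outside a subset of $S_i$ on which $\bar u_i$ stays a positive distance from both bounds.

Every $y\in K$ is a $Y$-limit of regular elements with the same jumps on the $\Sigma_i$. Indeed, on each interval of $S_i$, the $H^1$ functions with prescribed endpoint values are dense in $H^{1/4}$. Prescribe the adjacent constant values of $y_i$, and the value $0$ at $t=0$. By (S), the derivatives of these functions can then be approximated in $L^2$ by functions $v_i^\circ$ of the required kind with the same integral.

Let $y$ be regular and let $s>0$ be small. Form $v^s$ by adding to $sv^\circ$ one needle in component $i$ for each $\tau\in\Sigma_i$. The needle has height $(u_i^+-u_i^-)\operatorname{sign}[y_i]_\tau$ and length $s|[y_i]_\tau|/(u_i^+-u_i^-)$. Place it next to $\tau$ on the side where it is feasible. Such a side exists because $\bar u_i$ switches between its bounds at $\tau$. Then $\bar u+v^s\in U$, and
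$$2s^{-2}\int\Phi\cdot v^s\to J(y).$$

The primitives $y^s$ satisfy $y^s/s\to y$ in $L^1$. They are bounded in $BV$ after division by $s$, so the convergence holds in $Y$. Theorem 3 now gives
$$J(y)+\mathcal Q(y)\ge\kappa\|y\|_Y^2$$
with $\kappa>0$ independent of $y$. By density this holds on all of $K$, which proves (P). Together with (b), this proves (c). ∎

## 7. An example

Take $\Omega=(0,1)$, $m=1$, $b=1$, $c=0$, $\rho_0=1$, $\alpha>0$, $\beta=\gamma=\alpha_T=0$ and $|u|\le1$. For $a\in\mathbb R$, put
$$p=a(T-t)\cos2\pi x,\qquad\rho_Q=1+(p_t+\nu p_{xx})/\alpha.$$
The control $\bar u=0$ has state $1$, adjoint $p$ and $\Phi\equiv0$. It is singular on all of $[0,T]$, and it violates assumptions 1 and 4 of [1]. The Legendre form is
$$L(t,\xi)=2\big(\alpha-8\pi^2\nu a\,(T-t)\big)|\xi|^2.$$

If $a>\alpha/(8\pi^2\nu T)$, Theorem 4(a) shows that $\bar u$ is not even an $L^\infty$-local minimizer.

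By (17), $\mathcal Q(y)=\alpha\|z_y\|_Q^2+a\mathcal Q_1(y)$, where $\mathcal Q_1$ is bounded on $Y$ and independent of $a$. For small $|a|$, (L) holds by the formula above and (P) holds by (12). Theorem 4(b) then gives strong quadratic growth.
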